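\documentclass[a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ADV}{\textsc{Adv}}
\newcommand{\oldMIX}{\textsc{RMix}}
\newcommand{\MIX}{\textsc{Mix-R}}
\newcommand{\GADV}{\mathcal{G}_{\ADV}}
\newcommand{\GMIX}{\mathcal{G}_{\MIX}}
\newcommand{\E}{\mathbb{E}}

\title{One Substitution Suffices:\\
A~Short Analysis of {\MIX} for Buffer Management with Bounded Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Je\.z's theorem on \emph{buffer
management with bounded delay}: the algorithm {\MIX} has competitive ratio at
most $1/\left(1-(1-\frac1N)^N\right)$ against an adaptive adversary whenever it
randomizes over at most $N$ packets per step.

The earlier analysis first normalizes the adversary's strategy and then alters
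its buffer in three ways, each of which must favor the adversary. We replace
all of this by one observation, in which weights play no role: removing the
first step of the game costs the adversary at most the two packets sent in that
step, and it costs both only if the adversary's packet expires first.
A telescoping sum and the inequality of means finish the proof.
\end{abstract}


\section{Introduction}

In \emph{buffer management with bounded delay}, a problem due to Kesselman
et al.~\cite{kesselman}, packets with weights and deadlines arrive over time at
a switch that can send one packet per step. A packet not sent by its deadline
is worthless. The switch must decide online what to send, and its \emph{gain}
is the sum of the weights it sends. This note concerns the randomized algorithm
{\MIX} of Je\.z~\cite{jez}. The algorithm and its guarantee are his; our
purpose is to simplify the proof.

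\subsection{Competitive Analysis}

We work with the \emph{adaptive} (adaptive-online) adversary of Ben-David
et al.~\cite{bendavid}. Such an adversary, {\ADV}, creates the packets and also
serves them, using a buffer of its own. What it injects and sends in a step may
depend on all earlier moves of the algorithm, but not on the current one.
By conditioning on its random bits, we take {\ADV} to be deterministic.
An algorithm is \emph{$R$-competitive} if the expected gain of every such
adversary is at most $R$ times the algorithm's own. No additive constant is
allowed. An \emph{oblivious} adversary, which fixes the instance beforehand and
serves it optimally, is a special case.

\subsection{Basic Definitions}

A packet $x$ has a weight $w(x)>0$ and a deadline $d(x)$, the number of the last
step in which it can be sent. The game starts with both buffers empty.
Step $t=1,2,\ldots$ has three stages: the adversary injects a finite set of
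packets into both buffers; each player sends one packet from its own buffer, or
idles; and the packets with deadline $t$ expire. We treat idling as sending
a dummy packet of weight $0$ and deadline $\infty$, which is always legal.
An algorithm is \emph{memoryless} if its move is determined by its current
buffer and fresh random bits.

\subsection{Previous and Related Work, Restricted Variants}

The best deterministic ratio is the golden ratio: the lower bound appears in
Hajek~\cite{hajek}, and Vesel\'y et al.~\cite{vesely} matched it. The randomized
algorithm {\oldMIX} of Chin et al.~\cite{chin} achieves $e/(e-1)$ against an
oblivious adversary, and Genalti et al.~\cite{genalti} still list this as the
best general bound in 2026.

\paragraph{Adaptive Adversaries}
Je\.z~\cite{jez-rmix} extended the bound for {\oldMIX} to the adaptive
adversary; see also Bienkowski et al.~\cite{bcj}. The proof assumes that the
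adversary never sends a \emph{strictly dominated} packet, one for which some
other packet in the buffer is at least as heavy and at least as urgent, and
strictly so in one respect. It then keeps the two buffers equal by the
buffer-modification method of Li et al.~\cite{li}. It gives no bound that
depends on~$N$.

\paragraph{Restricted Variants}
For \emph{$2$-bounded} instances, where each packet lives for at most two steps,
the optimal ratio against an adaptive adversary is $4/3$~\cite{bcj}.
{\MIX}~\cite{jez} attains both $4/3$ and $e/(e-1)$ and interpolates between
them. Its analysis also rests on dominance and buffer modification, and it is
the simplest proof of the theorem that we know of. (We compare with the arXiv
text of~\cite{jez}; we have not consulted the journal
version~\cite{jez-journal}.)

\subsection{Our Contribution}

We prove the main theorem of~\cite{jez} for the same algorithm, adversary and
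ratio. The original proof needs four transformations to be harmless to the
adversary:
\begin{enumerate}
\item rewriting its strategy, by an iterated exchange argument, so that it
	avoids strictly dominated packets;
\item upgrading a packet in its buffer;
\item granting it a second transmission in a step;
\item returning to it a packet that it has already sent.
\end{enumerate}
We use a single substitution instead: when the adversary wants the packet $f$
that the algorithm sent first, it tries to send its own first packet $j$.
The resulting adversary obeys the ordinary rules of the game, and dominance is
never needed.

Putting $j$ in place of $f$ is an old idea: it is the upgrade
of~\cite{li,jez-rmix,jez}, used there only when $j$ is at least as heavy as $f$
and expires no earlier. The new point is to substitute \emph{unconditionally},
even when this hurts the adversary, and to count the packets lost. This is what
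makes the other three transformations unnecessary. Comparing both players with
the heaviest weight in the algorithm's buffer comes
from~\cite{jez-agreeable,jez}, and our estimate of the algorithm's gain is
a condensed form of the one in~\cite{jez}.


\section{General Upper Bound}

\subsection{Analysis technique}

We shall induct on the number $T$ of steps, removing the first one.
The following fact says what the removal costs.

\begin{fact}\label{fact:sub}
Suppose that in step $1$ the adversary {\ADV} sends $j$ and a memoryless
algorithm sends $f$. There is an adversary $\ADV_f$, for a new game starting in
step~$2$, such that for every outcome of the algorithm's later random bits:
\begin{enumerate}
\item from step $2$ on, the algorithm has the same buffers in both games;
\item by the end of step $T$, $\ADV_f$ has sent every packet that {\ADV} has,
	except for some \emph{lost} packets from $\{j,f\}$, and two packets are lost
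	only if $d(j)<d(f)$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $\ADV_f$ begin by injecting the packets that the algorithm has left after
step~$1$, and let it copy all later injections of {\ADV}. This gives the first
property. It can also copy every later transmission of {\ADV}, except
a transmission of $f$ in some step $u\ge2$. In that step it sends $j$ if
$u\le d(j)$, and idles otherwise. This rule is online. It is also legal: here
$j\ne f$, so $\ADV_f$ has injected $j$, and {\ADV}, having spent $j$ in
step~$1$, never calls for it again.

If there is no such step $u\le T$, only $j$ is lost. If there is one and
$u\le d(j)$, only $f$ is lost. Otherwise $d(j)<u\le d(f)$.
\end{proof}

\subsection{The Algorithm}

{\MIX} idles if its buffer is empty. Otherwise it acts as follows.
\begin{enumerate}
\item Let $h_1$ be the heaviest packet in the buffer. Given $h_i$, let
	$h_{i+1}$ be the heaviest of the packets with deadline earlier than $d(h_i)$.
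	Stop at $h_m$ when there are none. Ties go to the earlier deadline, and are
	then broken by a fixed rule. Write $w_i=w(h_i)$, $d_i=d(h_i)$ and $w_{m+1}=0$.
\item Send $h_i$ with probability $p_i$, where for $i=1,\ldots,m$
	\begin{equation}\label{eq:p}
		p_i=\min\Bigl\{\,1-\frac{w_{i+1}}{w_i},\ \ 1-\sum_{l<i}p_l\Bigr\}\enspace.
	\end{equation}
\end{enumerate}
This is the pseudocode of~\cite{jez} written as a recurrence: the candidates that
it keeps after choosing $h_i$ are exactly those with deadline before $d_i$.

By construction, $w_i$ and $d_i$ strictly decrease with $i$, and $d_m$ is the
earliest deadline in the buffer. Let $n$ be the first index at which the second
term attains the minimum in~\eqref{eq:p}; it exists because $w_{m+1}=0$.
Then $p_1,\ldots,p_n$ are positive and sum to $1$, and
\begin{equation}\label{eq:rec}
	w_{i+1}=(1-p_i)\,w_i\qquad\text{for } i<n\enspace.
\end{equation}
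We have $p_i=0$ for $n<i\le m$, and we put $p_i=0$ for $i>m$ too.

\begin{theorem}[Je\.z~\cite{jez}]\label{thm:main}
If {\MIX} gives positive probability to at most $N$ packets in each step, then
its competitive ratio against an adaptive adversary is at most
$R_N=1/\left(1-(1-\frac1N)^N\right)$.
\end{theorem}

\begin{proof}
Let $W_t$ be the largest weight in the buffer of {\MIX} after the injections of
step $t$, or $0$ if that buffer is empty. Let $\GADV$ and $\GMIX$ be the gains in
the first $T$ steps. We show that
\begin{align}
	\E[\GADV]&\le\E[W_1+\dots+W_T]\enspace,\label{eq:adv}\\
	\E[\GMIX]&\ge\left(1-(1-\tfrac1N)^N\right)\E[W_1+\dots+W_T]\enspace.
		\label{eq:alg}
\end{align}
These give the theorem for every $T$, and hence, by monotone convergence, for
games of unbounded length.

We prove~\eqref{eq:adv} for all adversaries at once by induction on $T$, the case
$T=0$ being trivial. If nothing is injected in step~$1$, that step contributes
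$0$ to both sides and can be skipped. Otherwise let {\ADV} send $j$ in step~$1$,
and consider the packets $h_1,\ldots,h_m$ of that step. The two buffers are
equal, so there is a least index $k$ with $d_k\le d(j)$. It does not depend on
the algorithm's draw. Moreover $w(j)\le w_k$, because $j$ is either the dummy or
one of the candidates from which $h_k$ was chosen.

Suppose that {\MIX} draws $f=h_i$, and apply Fact~\ref{fact:sub}. If $i\ge k$,
then $d(f)\le d(j)$, so at most one packet is lost, of weight at most
$\max\{w(j),w_i\}\le w_k$. If $i<k$, the lost weight is at most $w_k+w_i$.
By~\eqref{eq:p}, the expected lost weight is therefore at most
\[
	w_k+\sum_{i<k}p_iw_i\;\le\;w_k+\sum_{i<k}(w_i-w_{i+1})\;=\;w_1\;=\;W_1\enspace.
\]
By induction, the expected gain of $\ADV_f$ in steps $2,\ldots,T$ is at most
$\E[W_2+\dots+W_T\mid f]$. Averaging over $f$ and adding the expected lost weight
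gives~\eqref{eq:adv}.

For~\eqref{eq:alg}, condition on the history before the draw in a step $t$ with
a nonempty buffer, so that $w_1=W_t$ and $n\le N$. Using~\eqref{eq:rec} first to
telescope and then to expand $w_n$, we find that the expected gain of {\MIX} in
this step is
\[
	\sum_{i=1}^{n}p_iw_i\;=\;w_1-(1-p_n)\,w_n
	\;=\;W_t\Bigl(1-\prod_{i=1}^{N}(1-p_i)\Bigr)\enspace.
\]
The $N$ factors are nonnegative and have arithmetic mean $1-\frac1N$, so their
product is at most $(1-\frac1N)^N$. Taking expectations and summing over $t$
gives~\eqref{eq:alg}.
\end{proof}

\subsection{Implications for Restricted Variants}

The following consequences, all stated in~\cite{jez}, can be read off the same
proof. Since $\prod_i(1-p_i)\le\exp(-\sum_ip_i)=1/e$, the ratio is at most
$R_\infty=e/(e-1)$ even when no finite $N$ exists. The packets $h_i$ have
distinct deadlines and distinct weights. Hence one may take $N=s$ if every packet
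lives for at most $s$ steps, or if only $s$ weights occur. For $s=2$ the ratio
is $4/3$.

In the \emph{Collecting Items} problem~\cite{items}, packets form a queue into
which the adversary inserts at any position and from which it deletes prefixes.
Here one compares positions in place of deadlines. Fact~\ref{fact:sub} remains
true with ``$u\le d(j)$'' read as ``$j$ has not been deleted before step $u$'',
because if $j$ has been deleted and $f$ has not, then $j$ precedes $f$.
The proof of Theorem~\ref{thm:main} is unchanged.

Finally, one may prefer to read $N$ as a random variable, the supremum of the
support sizes $n_t$ met in the actual run. The proof covers this reading too.
Each $n_t$ is determined before the draw in step $t$, so the last display shows
that $W_t$ is at most the conditional expectation of $R_{n_t}$ times the weight
sent in that step. As $R_n$ increases with $n$, and~\eqref{eq:adv} does not
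involve $N$, we get $\E[\GADV]\le\E[R_N\,\GMIX]$.


\section{Conclusion and Open Problems}

The only argument about the adversary's strategy that {\MIX} requires is
Fact~\ref{fact:sub}. After that, the inequalities $p_iw_i\le w_i-w_{i+1}$ bound
the adversary's gain, and their tightness for $i<n$ determines the algorithm's.

Our argument sees only the order of deadlines, and with that information alone
no memoryless algorithm beats $R_N$ against an adaptive
adversary~\cite{items,jez}. As far as we know, it is still open whether exact
deadlines or memory allow a ratio below $e/(e-1)$ on general instances.


\begin{thebibliography}{99}

\bibitem{bendavid}
S.~Ben-David, A.~Borodin, R.~Karp, G.~Tardos, and A.~Wigderson.
On the power of randomization in on-line algorithms.
\emph{Algorithmica}, 11:2--14, 1994.

\bibitem{items}
M.~Bienkowski, M.~Chrobak, C.~D\"urr, M.~Hurand, A.~Je\.z, \L.~Je\.z, and
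G.~Stachowiak.
Collecting weighted items from a dynamic queue.
In \emph{Proc.\ SODA}, 2009.

\bibitem{bcj}
M.~Bienkowski, M.~Chrobak, and \L.~Je\.z.
Randomized competitive algorithms for online buffer management in the adaptive
adversary model.
\emph{Theoretical Computer Science}, 412, 2011.
Preliminary version in \emph{Proc.\ WAOA}, 2008.

\bibitem{chin}
F.~Y.~L. Chin, M.~Chrobak, S.~P.~Y. Fung, W.~Jawor, J.~Sgall, and T.~Tich\'y.
Online competitive algorithms for maximizing weighted throughput of unit jobs.
\emph{Journal of Discrete Algorithms}, 4(2):255--276, 2006.

\bibitem{genalti}
G.~Genalti, A.~Azize, and V.~Perchet.
Online packet scheduling with deadlines and learning.
In \emph{Proc.\ ICML}, 2026. arXiv:2606.00835.

\bibitem{hajek}
B.~Hajek.
On the competitiveness of on-line scheduling of unit-length packets with hard
deadlines in slotted time.
In \emph{Proc.\ Conference on Information Sciences and Systems}, 2001.

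\bibitem{jez-rmix}
\L.~Je\.z.
Randomised buffer management with bounded delay against adaptive adversary.
arXiv:0907.2050, 2009.

\bibitem{jez-agreeable}
\L.~Je\.z.
A $4/3$-competitive randomized algorithm for online scheduling of packets with
agreeable deadlines.
In \emph{Proc.\ STACS}, pages 489--500, 2010. arXiv:0905.4068.

\bibitem{jez}
\L.~Je\.z.
One to rule them all: a general randomized algorithm for buffer management with
bounded delay.
arXiv:1102.1273, 2011.

\bibitem{jez-journal}
\L.~Je\.z.
A universal randomized packet scheduling algorithm.
\emph{Algorithmica}, 67, 2013.

\bibitem{kesselman}
A.~Kesselman, Z.~Lotker, Y.~Mansour, B.~Patt-Shamir, B.~Schieber, and
M.~Sviridenko.
Buffer overflow management in QoS switches.
\emph{SIAM Journal on Computing}, 33(3):563--583, 2004.

\bibitem{li}
F.~Li, J.~Sethuraman, and C.~Stein.
An optimal online algorithm for packet scheduling with agreeable deadlines.
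In \emph{Proc.\ SODA}, 2005.

\bibitem{vesely}
P.~Vesel\'y, M.~Chrobak, \L.~Je\.z, and J.~Sgall.
A $\phi$-competitive algorithm for scheduling packets with deadlines.
In \emph{Proc.\ SODA}, 2019. arXiv:1807.07177.

\end{thebibliography}

\end{document}
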